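\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{EQUATION OF STATE OF VICINAL SURFACES AT THE FACETING TRANSITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steps with an inverse-square repulsion and a contact attraction have a line
of faceting critical points. It has been described by the Calogero-Sutherland
solution with exponent $-1/2<\lambda<0$, which is, however, unstable against
three-step collisions. Here the free energy of the {\em stable} critical line
is bounded rigorously and uniformly in the number of steps. It exceeds the
Calogero-Sutherland value at every $\lambda$. Partition functions of the
{\em $O(n)$ loop model} give an explicit lower bound for $\lambda<-1/3$ and an
upper bound for $\lambda>-1/3$. Matching bounds fix the equation of state at
both ends of the line: through the whole transition for $\lambda\to0$, and at
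and below the critical temperature for $\lambda\to-1/2$.
\end{abstract}
\maketitle

The slope of a slightly miscut crystal is carried by atomic steps. They wander
thermally, cannot cross, and repel each other elastically with a potential
$g/r^2$. Read as world lines, they form a one-dimensional quantum gas whose
ground state energy is the interaction part of the surface free energy
\cite{JRS}. A further attraction of short range can make the steps bunch. Such
a {\em faceting transition} has been observed on Si(113) \cite{SM}.

L\"assig \cite{L} attributed this transition to the negative root $\lambda$ of
$g=\lambda(\lambda-1)$ in the Calogero-Sutherland model \cite{CS}, for
$0<g<3/4$. The critical state is then a product of pair factors
$|r|^\lambda$. Its energy is $\lambda^2$ times that of free fermions, and the
predicted surface stiffness is $\gamma=|\lambda|/2$. The measured exponent of
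the bunch density pointed to $g\approx3/4$ \cite{L,B}. Later work has qualified
this picture. Shenoy, Zhang, and Saam \cite{SZS} found bunches of finite size
in a lattice model. Bhattacharjee and Mukherji \cite{BM} showed, at lowest
order of the renormalization group, that a three-step repulsion is relevant on
the Calogero-Sutherland line. It drives the steps to a second, stable critical
line, which they proposed for Si(113). In fact, the product state of $p$ steps
is not normalizable once $p|\lambda|\ge1$. I know of no published calculation
of the free energy along the stable line.

In this Letter, that free energy is treated without perturbation theory.
(a)~At the critical temperature $T_c$, it differs from the Calogero-Sutherland
value for every $g$ and obeys a bound in closed form. (b)~For $g\to3/4$ and
$T\le T_c$, it is that of a liquid of double steps. (c)~For $g\to0$, the entire
crossover function is obtained, including the density of the bunches. The
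critical energy is then of order $g$ rather than $g^2$.

To state these results precisely, place $p$ steps $x_1<\dots<x_p$ on a ring of
length $L$. Let $x_{j+p}=x_j+L$, $r_j=x_{j+1}-x_j$, and $\rho=p/L$. Away from
collisions, the Hamiltonian of ref.~\cite{L} is
\begin{equation}
H=-\tfrac12\nabla^2+gU,\qquad U=\sum_{i<k}d(x_i-x_k)^{-2},\qquad
d(x)=\frac L\pi\Big|\sin\frac{\pi x}L\Big| .
\end{equation}
The product $\Delta=\prod_{i<k}d(x_i-x_k)$ satisfies \cite{CS}
\begin{equation}
\nabla^2\log\Delta=-2U,\qquad |\nabla\log\Delta|^2=2U-2E_F,\qquad
E_F(p)=\frac{\pi^2p(p^2-1)}{6L^2},
\label{id}
\end{equation}
so that $H\Delta^\lambda=\lambda^2E_F\Delta^\lambda$. Write
$\psi=\Delta^\lambda u$ and $w=\Delta^{2\lambda}$, normalize $\int wu^2=1$, and
set $\langle O\rangle=\int wu^2O$. With a pair force of zero range, the energy is
\begin{equation}
{\cal E}=\lambda^2E_F+K-\tau B,\qquad K=\frac12\int w|\nabla u|^2,\qquad
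B=\sum_j\int_{r_j=0}w\,r_j^{-2\lambda}u^2 .
\label{E}
\end{equation}
The integrals over the {\em faces} $r_j=0$ run over the common position of the
pair and over the other steps. Eq.~(\ref{E}) encodes the boundary condition
$\psi\propto r^\lambda-\tau r^{1-\lambda}/(1-2\lambda)$, where
$\tau\propto T_c-T$.

I define $E_p$ as the infimum of ${\cal E}$ over Lipschitz functions $u$ of the
unlabeled configuration that {\em vanish near triple collisions}. This is the
limit of a three-step hard core of vanishing radius (the Friedrichs
prescription). At a distance $R$ from an isolated triple collision, the radial
solutions are $u=1$ and $u=R^{6|\lambda|}$. The product state has the first,
while the core selects the second. Hence I identify $E_p$ at $\tau=0$ with the
stable line of ref.~\cite{BM}; see also \cite{range}.

The two ends of the line are $\eps\equiv-\lambda\to0$ and
$\theta\equiv1+2\lambda\to0$. Below, $c$ and $C$ are positive constants
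independent of $p$ and $\lambda$. The following statements will be proved.

(a) Let $\tau=0$ and let $p\ge4$ be even. Then
\begin{equation}
E_p\ge E_p^*\quad(\lambda<-\tfrac13),\qquad
E_p\le E_p^*\quad(\lambda>-\tfrac13),\qquad
E_p^*=\frac{\pi^2}{L^2}\Big[\frac{(1-\lambda)^2}{24}\,p(p^2-4)
+\frac{\lambda^2}2\,p\Big].
\label{a1}
\end{equation}
Thus any limit point $\xi$ of $E_p/E_F$ as $p\to\infty$ is at least
$(1-\lambda)^2/4$ in the first range and at most $(1-\lambda)^2/4$ in the
second \cite{Pf}. On the whole line,
\begin{equation}
\xi\ge\lambda^2+c|\lambda| .
\label{a2}
\end{equation}

(b) Let $\tau=b\rho^{1-2\lambda}/\theta$, with $b\ge0$ in a bounded range. For
small $\theta$ and all even $p\ge6$,
\begin{equation}
\big|E_p-E_p^*+\tfrac12b\,p\rho^2\big|\le C\theta\,(1+b|\log\theta|)\,p\rho^2 .
\label{b}
\end{equation}
In particular, the lower bound (\ref{a1}) becomes exact and $\xi\to9/16$. The
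Calogero-Sutherland value is $1/4$.

(c) Let $\tau=t\eps\rho^{1-2\lambda}$ with real $t$, and let $A=\sqrt3\,\pi$. Then
\begin{equation}
\lim_{\eps\to0}\limsup_{p\to\infty}\Big|\frac{E_p}{\eps p\rho^2}-f(t)\Big|=0,
\qquad
f(t)=\min_{s\ge1}(As^2-ts)=
\begin{cases}A-t,&t\le2A,\\-t^2/4A,&t\ge2A.\end{cases}
\label{c}
\end{equation}
In particular, $\xi\simeq6\sqrt3\,|\lambda|/\pi$. For $t>2A$, almost all steps
lie in bunches of density $\rho t/2A$. More precisely, let
$s_j=m/[\rho(x_{j+m}-x_j)]$. In states with ${\cal E}-E_p=o(\eps)p\rho^2$, the
mean $p^{-1}\sum_j\langle(s_j-t/2A)^2\rangle$ vanishes as $p\to\infty$,
$\eps\to0$, and $m\to\infty$, in this order.

I begin with Eq.~(\ref{a1}). The idea is to find a positive solution of
$H\psi=E_p^*\psi$ that violates the pair boundary condition with a definite
sign. It is built from null-vector equations of conformal field theory, whose
link to $H$ is due to Cardy \cite{Cardy}. Set $L=\pi$ and
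\[
\kappa=\frac4{1-\lambda},\qquad h=\frac{6-\kappa}{2\kappa}=\frac{1-3\lambda}4,
\qquad n=2\cos\pi\lambda ,
\]
and take $\lambda$ irrational at first. The pure partition functions
$Z_\alpha(y_1,\dots,y_p)$ of multiple Schramm-Loewner evolution are labeled by
the planar pairings $\alpha$ of $y_1<\dots<y_p$. I use two sets of known facts.

(i) \cite{PW,FLPW} The $Z_\alpha$ are continuous in $\kappa$. They are M\"obius
covariant with weight $h$, also under maps that relabel the points cyclically.
They obey $0<Z_\alpha\le\prod_{(i,k)\in\alpha}|y_i-y_k|^{-2h}$ and, for each $i$,
\begin{equation}
\frac\kappa2\partial_i^2Z_\alpha+\sum_{k\ne i}
\Big[\frac{2\partial_k}{y_k-y_i}-\frac{2h}{(y_k-y_i)^2}\Big]Z_\alpha=0 .
\label{null}
\end{equation}

(ii) \cite{FK} Let $l(\alpha,\beta)$ count the loops formed by gluing two
pairings. The matrix $n^{l(\alpha,\beta)}$ is invertible. The sums
$I_\beta=\sum_\alpha n^{l(\alpha,\beta)}Z_\alpha$ are Coulomb gas contour
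integrals, which continue analytically to distinct complex points. Near
$r=y_{j+1}-y_j=0$, any linear combination of them is
$r^{-2h}P+r^{2/\kappa}Q$ with analytic $P$ and $Q$. If $P$ vanishes at $r=0$, it
vanishes identically. If $\beta$ contains the link $(j,j+1)$, then $I_\beta$
has $Q=0$.

On the ring, define $z_\alpha(x)=Z_\alpha(\tan x)\prod_i(\cos x_i)^{-2h}$.
Rotate $x_i$ to zero and use the Ward identity
$\sum_k(\sin2x_k\,\partial_k+2h\cos2x_k)z_\alpha=0$. Eq.~(\ref{null}) becomes
\[
\frac\kappa2\partial_i^2z_\alpha+\sum_{k\ne i}\Big[2\cot(x_k-x_i)\,\partial_k
-\frac{2h}{\sin^2(x_k-x_i)}\Big]z_\alpha=h(\kappa-2)z_\alpha .
\]
The sum over $i$ reads
$[\frac\kappa2\nabla^2+2\nabla\log\Delta\cdot\nabla-4hU]z_\alpha
=ph(\kappa-2)z_\alpha$. By (\ref{id}), $\Delta^{2/\kappa}z_\alpha$ then solves
the Schr\"odinger equation with energy $4E_F/\kappa^2-ph(1-2/\kappa)=E_p^*$.
In terms of $u_\alpha=\Delta^{2h}z_\alpha$ and $\Gamma=E_p^*-\lambda^2E_F>0$,
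\begin{equation}
-\nabla\cdot(w\nabla u_\alpha)=2\Gamma wu_\alpha,\qquad
0<u_\alpha\le\prod_{(i,k)\notin\alpha}d(x_i-x_k)^{2h}.
\label{ua}
\end{equation}
The comparison function is $u_*=\sum_\alpha u_\alpha$. By (\ref{ua}), it tends
to zero at triple collisions. Also
$wu_*^2\le C_p\sum_\alpha\prod_{(i,k)\in\alpha}d^{2\lambda}$ is integrable,
because $2\lambda+4h>0$.

Near the face $r_j=0$, each element of the span of the $u_\alpha$ has the form
$P+r_j^{1-2\lambda}Q$. If $(j,j+1)\notin\alpha$, Eq.~(\ref{ua}) shows that
$u_\alpha$ has $P=0$. Let $\alpha/j$ be the pairing obtained by deleting $j$
and $j+1$ and joining their partners, if these remain. For each pairing
$\omega$ of $p-2$ points, set
\[
\Theta_\omega=n\sum_{\alpha/j=\omega,\ (j,j+1)\in\alpha}u_\alpha
+\sum_{\alpha/j=\omega,\ (j,j+1)\notin\alpha}u_\alpha .
\]
If $(j,j+1)\in\beta$, counting loops shows that $I_\beta$ corresponds to
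$\sum_\omega n^{l(\omega,\beta/j)}\Theta_\omega$. Inverting this relation, each
$\Theta_\omega$ has $Q=0$, as also found in ref.~\cite{FK}. Now
\begin{equation}
u_*=\frac1n\sum_\omega\Theta_\omega
+\Big(1-\frac1n\Big)\sum_{(j,j+1)\notin\alpha}u_\alpha .
\end{equation}
Since the $u_\alpha$ are positive, {\em the coefficient $Q_j$ of $u_*$ on the
face obeys $(n-1)Q_j\ge0$}. The sign of $n-1$ changes at $\lambda=-1/3$.

Corners where several disjoint pairs collide need a separate argument. By the
preceding decomposition, continuation around $r_j=0$ maps the span to itself
and is diagonalizable, with eigenvalues $1$ and $e^{-4\pi i\lambda}\ne1$. For
disjoint pairs these maps commute. Hence $u_*$ is a sum of joint eigenvectors
$P_{\cal I}\prod_{j\in{\cal I}}r_j^{1-2\lambda}$, where ${\cal I}$ runs over
subsets of the colliding pairs. Each $P_{\cal I}$ is single valued near the
corner and analytic at generic real points of each face. Its Laurent series
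therefore has no negative powers, and it is analytic at the corner. For
$j\notin{\cal I}$, the pole $1/r_j$ in (\ref{ua}) forces
$\partial_{r_j}P_{\cal I}=0$ on that face. (Such derivatives are always taken
at a fixed center of the pair.) These terms carry a flux $O(r_j^\theta)\to0$.
Green's formula thus has only the boundary terms
\begin{equation}
\frac12\int w\nabla u_*\cdot\nabla\phi=\Gamma\int wu_*\phi
-(1-2\lambda)\sum_j\int_{r_j=0}w\,r_j^{-2\lambda}Q_j\,\phi ,
\label{green}
\end{equation}
for every Lipschitz $\phi$ that vanishes near triple collisions.

For $n<1$, take $\phi=u^2/(u_*+\eta)$ with any admissible $u$ and $\eta>0$.
Completing a square gives $|\nabla u|^2\ge\nabla u_*\cdot\nabla\phi$. Letting
$\eta\to0$ yields $K\ge\Gamma$. For $n>1$, take $\phi=(u_*-\eta)_+$. This
function is admissible, and (\ref{green}) gives
$\frac12\int w|\nabla\phi|^2\le\Gamma\int wu_*^2$. Letting $\eta\to0$ yields
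$E_p\le E_p^*$.

The lower bound extends to rational $\lambda$ because the Rayleigh quotient of
a fixed $u$ is continuous in $\lambda$. For the upper bound, take irrational
$\lambda'\uparrow\lambda$ and mark their quantities by a prime. Since
$w\le w'$, the same trial functions give
$E_p-\lambda^2E_F\le\Gamma'\int w'u_*'^2/\int wu_*'^2$. This tends to $\Gamma$
by (i) and dominated convergence. Eq.~(\ref{a1}) is proved.

The remaining results require control of the long-ranged weight $w$, uniformly
in $p$. From now on $\rho=1$. Call two steps {\em far} if their labels differ
cyclically by at least $m$, and {\em near} otherwise. With
$c_{ik}=\partial_i\log d(x_i-x_k)$, I claim
\begin{equation}
\sum_iF_i^2\le7m^2S_m,\qquad F_i=\sum_{k\ {\rm far\ from}\ i}c_{ik},\qquad
S_m=\sum_j(x_{j+m}-x_j)^{-2}.
\label{force}
\end{equation}
To see this, expand the squares. The cross terms of three mutually far steps
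can be dropped, since $c_{ik}c_{il}+c_{ki}c_{kl}+c_{li}c_{lk}=-\pi^2/L^2$. In
the other cross terms $k$ and $l$ are near, and
$2c_{ik}c_{il}\le c_{ik}^2+c_{il}^2$. As $1/|c_{ik}|$ is at least the distance
along the ring,
\[
\sum_iF_i^2\le2(2m-1)\sum_{i=1}^p\sum_{k\ge m}(x_{i+k}-x_i)^{-2}.
\]
For $am\le k<(a+1)m$ with integer $a$, convexity gives
$\sum_i(x_{i+k}-x_i)^{-2}\le S_m/a^2$. The total is at most
$2m(2m-1)(\pi^2/6)S_m$, which proves (\ref{force}).

A first consequence is the many-step Hardy inequality
\begin{equation}
K\ge c\,\eps^2\theta\,\langle S_2\rangle\qquad(p\ge6).
\label{hardy}
\end{equation}
Take $m=2$ and $D_j=x_{j+2}-x_j$. Call $j$ {\em regular} if $D_j\le L/2$ and
$D_j(|F_{j+1}|+|F_{j+2}|)\le22$. By (\ref{force}), the other indices contribute
at most $12/L^2+(112/484)S_2$ to $S_2$. This is less than $S_2/2$, because
$S_2\ge p^3/4L^2$.

Now freeze all steps but $j+1$ and $j+2$. Put $\ell=x_{j+3}-x_j$,
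$x_{j+2}=x_j+s\ell$, and $x_{j+1}=x_j+ys\ell$, with $0<s,y<1$. At fixed $y$,
the measure is $V(s)W(s)\,ds$ with $V=s^{1-6\eps}(1-s)^{-2\eps}$. The function
$\log W$ is convex, because $\log d(x)$ and $\log[d(x)/x]$ are concave on
$(0,L)$. For $D_j\le L/2$, differentiation gives
$s(\log W)'\le D_j(|F_{j+1}|+|F_{j+2}|)+4$. At regular points, therefore,
$W\le e^{26}\tilde W$, where $\tilde W(s)=\inf_{s'\le s}W(s')\le W(s)$. Since
$u=0$ at $s=0$, the weighted Hardy inequality \cite{M} gives
\[
\int_0^{s_0}V\,\frac{u^2}{s^2}\,ds\le\frac C{\eps^2\theta}
\int_0^{s_0}V(\partial_su)^2\,ds\qquad(s_0\le1).
\]
The nonincreasing function $\tilde W$ is a superposition of indicators of such
intervals, so it may be inserted on both sides. Finally,
$\ell^{-2}(\partial_su)^2\le2(\partial_{j+1}u)^2+2(\partial_{j+2}u)^2$.
Integrating over the other variables and summing over $j$ proves (\ref{hardy}).

I turn to the lower bound in (b). Fix the center $X$ of the pair $(j,j+1)$ and
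all other steps. The weight is $r^{\theta-1}W(r)$ with $r=r_j$. Here $W$ is
even and log-convex, so $W(r)\ge W(0)$. Let
$a_j=\min\{\theta^2,(X-x_{j-1})/2,(x_{j+2}-X)/2\}$. For $r<a_j$, the
Cauchy-Schwarz inequality gives
\[
u(0)^2\le(1+\theta)u(r)^2+(1+\theta^{-1})\frac{r^{2-\theta}}{2-\theta}
\int_0^{a_j}r'^{\,\theta-1}(\partial_{r'}u)^2\,dr' .
\]
Average this with the density $\theta a_j^{-\theta}r^{\theta-1}$, multiply by
$W(0)$, integrate, and sum over $j$. The result is
\[
B/\theta\le(1+\theta)\sum_j\big\langle a_j^{-\theta}\,{\bf1}(r_j<a_j)\big\rangle
+2\theta K .
\]
If $r_j<a_j$, then $r_j$ is smaller than both adjacent terraces. {\em At most
$p/2$ of these events occur together.} Concavity of $y^{\theta/2}$ gives
$a_j^{-\theta}\le\theta^{-2\theta}[1+8\theta^5(D_{j-1}^{-2}+D_j^{-2})]$. With
(\ref{hardy}), it follows that
\begin{equation}
B/\theta\le\tfrac12p\,(1+C\theta|\log\theta|)+C\theta K .
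\end{equation}
Inserting this and $K\ge\Gamma$ into (\ref{E}), with $\Gamma\le Cp$, proves the
lower bound in (\ref{b}).

For the upper bounds, it is useful to replace $\Delta^\lambda$ by another
factor $J$. Suppose that $J/\Delta^\lambda$ is smooth and positive on the
support of $\psi=Jv$, and even in $r_j$ at each face that this support meets.
Integration by parts then produces no new boundary terms, and
\begin{equation}
{\cal E}=\int J^2\Big(\frac12|\nabla v|^2+\frac{HJ}Jv^2\Big)
-\tau\sum_j\int_{r_j=0}J^2r_j^{-2\lambda}v^2 .
\label{J}
\end{equation}

For (b), form $M=p/2$ pairs with ordered centers $X_k$ and separations $q_k$.
Let $G_k=X_{k+1}-X_k$, and now set $a_k=\frac12(G_{k-1}^{-1}+G_k^{-1})^{-1}$.
Take
\[
J=\prod_kq_k^\lambda,\qquad
v=\Phi(X)\prod_k{\cal N}a_k^{-\theta/2}\chi(q_k/a_k).
\]
The smooth cutoff $0\le\chi\le1$ equals $1$ on $[0,\frac12]$ and is supported
in $[0,1)$. The smooth symmetric function $\Phi$ vanishes near collisions of
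the centers. On the support, partners are mutual nearest neighbors, so the
pairing is unambiguous. The condition ${\cal N}^2\int y^{\theta-1}\chi^2dy=1$
gives $\theta\le{\cal N}^2\le2\theta$ and normalizes each factor at every $X$.
Hence the centers have density $\Phi^2$, and all cross terms in the kinetic
energy vanish.

At fixed $X$, the mean of $q_k^2$ is at most $C\theta a_k^2$. Derivatives of
the $k$th factor cost at most $C\theta(a_k^{-2}+|\nabla\log a_k|^2)$, and these
costs sum to at most $C\theta U(X)$. Within a pair, $HJ/J$ contains
$g[d(q_k)^{-2}-q_k^{-2}]$, whose mean is at most $(\frac14+C\theta)\pi^2/L^2$.
Between two pairs it contains four repulsions. Their terms linear in $q_k$ and
$q_l$ cancel, and $a_k,a_l$ are at most half the distance of the centers. Their
mean is thus at most $(3+C\theta)d(X_k-X_l)^{-2}$. Finally,
$\tau{\cal N}^2\sum_ka_k^{-\theta}\ge bM$ by convexity, because
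$\sum_ka_k\le M$. Altogether,
\[
E_p\le\inf_\Phi\int\Big[\frac14|\nabla\Phi|^2+(3+C\theta)U\Phi^2\Big]
+\Big(\frac14+C\theta\Big)\frac{\pi^2M}{L^2}-bM .
\]
The infimum is an ordinary Sutherland energy \cite{CS}. It equals
$\frac12\nu^2E_F(M)$, where $\nu=3+O(\theta)$ solves $\nu(\nu-1)=6+2C\theta$.
Since $\frac92E_F(M)+\pi^2M/4L^2$ is $E_p^*$ at $\lambda=-1/2$, this completes (b).

The lower bound in (c) adapts the method of Dyson and of Lieb and Yngvason
\cite{LY}, with blocks of consecutive {\em labels} in place of spatial cells.
Fix $N\ge3$, $m=N+1$, and a small $\delta>0$. Constants may now depend on
these and on $t$. Split $\Delta=\Delta_{\rm near}\Delta_{\rm far}$ and put
$v=\Delta_{\rm far}^\lambda u$. Then
$\Delta_{\rm far}^\lambda\nabla u=\nabla v-\lambda Fv$, and (\ref{force}) gives
\begin{equation}
K\ge\frac{1-\delta}2\int\Delta_{\rm near}^{2\lambda}|\nabla v|^2
-\frac{7m^2\eps^2}{2\delta}\langle S_m\rangle .
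\label{near}
\end{equation}
The far pairs thus cost only $O(\eps^2)$.

Freeze all steps outside the block $j+1,\dots,j+N$. Rescale the enclosing
interval, of length $\ell=x_{j+m}-x_j$, so that $0<y_1<\dots<y_N<1$. Give this
simplex unit volume. Up to a constant, the conditional weight $\mu$ is
$\prod_{i<k}|y_i-y_k|^{-2\eps}$ times a factor between $1$ and
$\min(y_1,1-y_N)^{-C\eps}$. Indeed, for a frozen step the concave function
$d(x_i-x_k)$ is at least $\min(y_i,1-y_i)$ times its maximum on the interval.
Inside the block one uses $1-x/L\le d(x)/x\le1$. Hence $\mu$ and the face
weights $\mu_i$ are at least $1$ and tend to $1$ in every $L^q$, $q<\infty$,
uniformly in the frozen steps.

Normalize $\int\mu v^2=1$. Let $K_0=\frac12\int\mu|\nabla v|^2$, and let
$B_0=\sum_i\int\mu_iv^2$ be the sum over the $N-1$ inner faces. For small
$\eps$ and all real $\sigma$, I claim
\begin{align}
K_0&\ge(1-\delta)A\eps N(N-1)(N-2),\label{K0}\\
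\sigma B_0&\le\delta K_0+\sigma N(N-1)+\delta|\sigma|+C|\sigma|^{5/2}.\label{B0}
\end{align}

For (\ref{K0}), one may assume $K_0\le C\eps$. By the Poincar\'e and Sobolev
inequalities, $v$ is then within $o(1)$ of $\pm1$ in the unweighted space
$H^1$. Describe three consecutive steps by their mean $X$, the radius
$R=[\sum(y_i-X)^2]^{1/2}$, and an angle $0<\vartheta<\pi/3$. Then
\begin{equation}
d^3y=\sqrt3\,R\,dR\,d\vartheta\,dX,\qquad
\prod_{i<k}|y_i-y_k|=R^3|\sin3\vartheta|/\sqrt2 .
\label{polar}
\end{equation}
Consider the tube $R\le a$ in which $X$, the other steps, and the endpoints
are more than $3a$ apart. The $N-2$ tubes are disjoint, and $\mu\ge R^{-6\eps}$
in each. Since $v=0$ at $R=0$, the Cauchy-Schwarz inequality gives
\[
\int_0^aR^{1-6\eps}(\partial_Rv)^2\,dR\ge6\eps\,v^2\big|_{R=a}.
\]
By the trace theorem, $v^2\to1$ in $L^1$ on the surface $R=a$. As $\eps\to0$
and then $a\to0$, each tube therefore contributes at least
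\[
3\eps\cdot\sqrt3\cdot\frac\pi3\cdot\frac{N!}{(N-2)!}\,(1-o(1))
=A\eps N(N-1)(1-o(1)).
\]
This proves (\ref{K0}).

For (\ref{B0}), note that the inner faces have total measure $N(N-1)$. The
H\"older, trace, and Poincar\'e inequalities give
$|B_0-N(N-1)|\le\delta+CK_0$ for small $\eps$. This suffices if
$|\sigma|\le\delta/C$. For larger $|\sigma|$, use that the trace maps
$H^{3/5}$ into some $L^q$ with $q>2$. Interpolation gives
$B_0\le C(1+K_0^{3/5})$, and Young's inequality yields (\ref{B0}).

Each step lies in $N$ blocks, and each terrace lies inside $N-1$ blocks. By
(\ref{E}) and (\ref{near}), block $j$ therefore carries the conditional energy
\[
\frac{(1-\delta)K_0-\sigma B_0}{N\ell^2}-\frac{C\eps^2}{\ell^2},\qquad
\sigma=\frac N{N-1}\,t\eps\,\ell^{1+2\eps}.
\]
Insert (\ref{K0}), (\ref{B0}), and $\ell=m/s_j$. Uniformly in $\ell$, one has
$|\sigma|^{5/2}/\ell^2\le C\eps^{5/2}(1+\ell)$ and
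$s_j|\ell^{2\eps}-1|\le o(1)(1+s_j^2)$. Given $\eta>0$, choose $N$ large, then
$\delta$ small, then $\eps$ small. Dropping $\lambda^2E_F\ge0$, one finds for
all large $p$
\begin{equation}
{\cal E}\ge\eps\sum_j\big\langle(A-\eta)s_j^2-ts_j-\eta(1+1/s_j)\big\rangle,
\qquad\sum_j1/s_j=p .
\label{low}
\end{equation}
The function $y\mapsto\min_{s\ge1/y}[(A-\eta)s^2-ts]$ is convex. Jensen's
inequality and $\eta\to0$ give the lower bound in (\ref{c}).

For the upper bound in (c), put $N=\lceil\eps^{-3/5}\rceil$ steps in a unit
box. Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi^2=1$, and take
\[
J=\prod_{i<k}|y_i-y_k|^\lambda,\qquad v=\zeta\prod_i\varphi(y_i),\qquad
\zeta=\min_{\rm triples}R^{6\eps}\le1 .
\]
This is a limit of admissible states, obtained with $(\zeta-\eta)_+$ in place
of $\zeta$. Regard the $y_i$ as independent with density $\varphi^2$. Let
$Y_{ik}$ be $-\log|y_i-y_k|$ minus its mean, so that
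$J^2\propto\exp(2\eps\sum Y_{ik})$. All pairs can be divided into $N$ families
of disjoint pairs \cite{H}. H\"older's inequality then gives
\[
\mathbb E\,e^{4\eps\sum Y_{ik}}\le\big(\mathbb E\,e^{4\eps NY_{12}}\big)^{N/2}
\le e^{C\eps^2N^3}\to1 .
\]

Now pin up to three steps. Let $\Omega$ be $\exp(2\eps\sum Y_{ik})$ without
the factors among the pinned steps. The product of the factors between pinned
and free steps has second moment at most $(1+C\eps)^N\to1$. The Cauchy-Schwarz
inequality thus gives $\mathbb E\,\Omega\le1+o(1)$, uniformly in the pinned
positions. Suppose next that no step, or one coincident pair, is pinned. The
smallest distance among the other pairs is below $y$ with probability at most
$CN^2y$. Hence $\mathbb E\log(\Omega\zeta^2)\ge-C\eps(N+\log N)\to0$, and
Jensen's inequality gives $\mathbb E\,\Omega\zeta^2\to1$.

It follows that the norm tends to $1$ and that $B=N^2(\int\varphi^4+o(1))$.
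Derivatives of $\varphi$ cost $O(N)=o(\eps N^3)$. For the derivatives of
$\zeta$, use $|\nabla\zeta|^2\le36\eps^2\sum_{\rm triples}R^{12\eps-2}$ and
(\ref{polar}), now with $0<\vartheta<2\pi$. They cost at most
\[
18\eps^2\binom N3\frac{2\pi\sqrt3}{6\eps}\Big(\int\varphi^6+o(1)\Big)
=A\eps N^3\Big(\int\varphi^6+o(1)\Big).
\]
The cross term is $o(\eps N^3)$ by the Cauchy-Schwarz inequality.

Scale the box to length $N/s$ with $s>1$, and place $\lfloor p/N\rfloor$ copies
side by side on the ring. The leftover steps go into one more box, at a cost
bounded as $p\to\infty$. Apply (\ref{J}) with the product of the factors $J$
of all boxes. Their supports are separated by distances of order $N$, so
$HJ/J$ is $O(\eps)$ per box. Since $N^{2\eps}\to1$,
\[
\limsup_{p\to\infty}\frac{E_p}{\eps p}\le
As^2\int\varphi^6-ts\int\varphi^4+o(1).
\]
Letting $\varphi\to1$ boundedly and optimizing over $s$ proves (\ref{c}). The
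statement on $s_j$ follows by completing the square in (\ref{low}).

Eq.~(\ref{a2}) is now immediate. For small $\eps$ it follows from (\ref{c})
with $t=0$, and for $\eps>1/3$ from (\ref{a1}). In the remaining compact range
it follows from (\ref{hardy}) and $S_2\ge p/4$.

These results change three predictions for experiments.

(a) Suppose that the critical surface is a Luttinger liquid, as argued in
ref.~\cite{L}; this is not proved here. Its stiffness is then
$\gamma=(e''/\rho)^{1/2}/2\pi$, where $e(\rho)$ is the energy density. At
$T_c$, scale invariance gives $\gamma=\sqrt\xi/2$. Hence
\begin{equation}
\gamma\simeq\Big(\frac{3\sqrt3\,g}{2\pi}\Big)^{1/2}\quad(g\to0),\qquad
\gamma\ge\frac{1-\lambda}4>\frac13\quad(g>\tfrac49),\qquad
\gamma\to\frac38\quad(g\to\tfrac34).
\end{equation}
These values replace $\gamma=|\lambda|/2<1/4$. The high-temperature branch has
$\gamma=(1-\lambda)/2$ at the same $g$. Near $g=3/4$, the stiffness therefore
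drops by a factor of two at $T_c$, instead of three.

(b) At weak repulsion, the bunch density obeys
$\bar\rho^{\,1-2\lambda}\simeq\tau/(2\sqrt3\,\pi g)$. The exponent is that of
refs.~\cite{L,B}, and the amplitude is now determined. The form of $f$ is
familiar from mean-field theories with a two-body attraction and a three-body
repulsion \cite{drop}. Here the three-body coefficient is fixed by $g$ alone.
Eq.~(\ref{c}) does not distinguish macroscopic bunches from the large finite
ones of ref.~\cite{SZS}.

(c) For $g\to3/4$, two isolated steps bind with energy
$E_b\simeq\theta\tau\simeq b\rho^2$ \cite{two}. Eq.~(\ref{b}) then reads
\begin{equation}
e(\rho)\simeq\frac{3\pi^2}{32}\rho^3-\frac12E_b\,\rho .
\end{equation}
This is the strictly convex energy of a liquid of double steps. A similar
reduction to pairs occurs in the unitary Fermi gas near four dimensions
\cite{four}. Larger bunches gain no free energy at this order. This casts
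doubt on explaining the large bunches on Si(113) by the continuum model with
$g$ just below $3/4$.

To summarize, the stable faceting line has a free energy different from that
of the Calogero-Sutherland solution at every coupling. Its equation of state
has been found at both ends, and it is bounded in between by the loop model
with $n=2\cos\pi\lambda$. A closed form of $\xi$ at general $\lambda$, and the
crossover above $T_c$ near $g=3/4$, are not obtained here.

\begin{thebibliography}{99}

\bibitem{JRS} C. Jayaprakash, C. Rottman, and W.F. Saam, Phys. Rev. B 30
(1984), 6549.

\bibitem{SM} S. Song and S.G.J. Mochrie, Phys. Rev. Lett. 73 (1994), 995;
Phys. Rev. B 51 (1995), 10068.

\bibitem{L} M. L\"assig, Phys. Rev. Lett. 77 (1996), 526. The coupling $g$ is
called $g_0$ there.

\bibitem{CS} F. Calogero, J. Math. Phys. 10 (1969), 2191;
B. Sutherland, Phys. Rev. A 4 (1971), 2019.

\bibitem{B} S.M. Bhattacharjee, Phys. Rev. Lett. 76 (1996), 4568.

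\bibitem{SZS} V.B. Shenoy, S. Zhang, and W.F. Saam, Phys. Rev. Lett. 81
(1998), 3475.

\bibitem{BM} S.M. Bhattacharjee and S. Mukherji, Phys. Rev. Lett. 83 (1999),
2374 (cond-mat/9907334). The two lines are called B and D there.

\bibitem{range} The zero-range energy (\ref{E}) is taken as the definition of
the model. Convergence of a particular microscopic potential to it is not
claimed. A potential that binds three or more steps at the cutoff scale lies
outside this description.

\bibitem{Pf} The two ranges meet at $\lambda=-1/3$, where the comparison
function $u_*$ reduces to the Moore-Read Pfaffian. This is a known
Calogero-Sutherland eigenfunction, and nothing new is claimed at that point.
See B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin, Int. Math. Res. Not. (2002),
1223; B.A. Bernevig and F.D.M. Haldane, Phys. Rev. Lett. 100 (2008), 246802.

\bibitem{Cardy} J. Cardy, Phys. Lett. B 582 (2004), 121. Eigenfunctions with
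mixed boundary behavior were studied by B. Doyon and J. Cardy, J. Phys. A 40
(2007), 2509.

\bibitem{PW} K. Kyt\"ol\"a and E. Peltola, Commun. Math. Phys. 346 (2016), 237;
E. Peltola and H. Wu, Commun. Math. Phys. 366 (2019), 469, Theorem 1.1.

\bibitem{FLPW} Y. Feng, M. Liu, E. Peltola, and H. Wu, arXiv:2406.06522.

\bibitem{FK} S.M. Flores and P. Kleban, Commun. Math. Phys. 333 (2015), 597
and 669. The facts (ii) are collected in Secs.~I and II of the second paper
(arXiv:1405.2747), including its Theorems 1 and 2.

\bibitem{M} B. Muckenhoupt, Studia Math. 44 (1972), 31. If $u(0)=0$, then
$\int_0^{s_0}V_1u^2\le4\Lambda\int_0^{s_0}V_2u'^2$ with
$\Lambda=\sup_r\int_r^{s_0}V_1\int_0^rV_2^{-1}$. For $V_1=V/s^2$ and $V_2=V$,
the two factors are at most $r^{-6\eps}/3\eps+16/\theta$ and $r^{6\eps}/6\eps$.

\bibitem{LY} F.J. Dyson, Phys. Rev. 106 (1957), 20;
E.H. Lieb and J. Yngvason, Phys. Rev. Lett. 80 (1998), 2504.

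\bibitem{H} This decoupling goes back to W. Hoeffding, J. Amer. Statist.
Assoc. 58 (1963), 13.

\bibitem{drop} A. Bulgac, Phys. Rev. Lett. 89 (2002), 050402;
A. Pricoupenko and D.S. Petrov, Phys. Rev. A 97 (2018), 063616.
For steps, see ref.~\cite{B}.

\bibitem{two} On the line, the bound state is
$\psi=\sqrt r\,K_{1-\theta/2}(\sqrt{E_b}\,r)$ with a modified Bessel function.
The boundary condition gives
$\tau=2(\sqrt{E_b}/2)^{2-\theta}\,\Gamma(\theta/2)/\Gamma(1-\theta/2)$ in terms
of Euler's gamma function.

\bibitem{four} Z. Nussinov and S. Nussinov, Phys. Rev. A 74 (2006), 053622;
Y. Nishida and D.T. Son, Phys. Rev. Lett. 97 (2006), 050403.

\end{thebibliography}
\end{document}
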